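\documentclass{amsart}
\usepackage{amsmath,amssymb,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\M}{M^{s,2}_p}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\lessapprox}
\newcommand{\jb}[1]{\langle #1\rangle}
\let\Re=\undefined\DeclareMathOperator{\Re}{Re}
\let\Im=\undefined\DeclareMathOperator{\Im}{Im}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\diam}{diam}

\begin{document}

\title[Optimal exponents in modulation spaces]{Optimal exponents in the a priori bounds\\ for mKdV and NLS in modulation spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Solutions of the complex modified Korteweg--de Vries and cubic Schr\"odinger equations on the line remain bounded in $\M(\R)$ by a power of the norm of their initial data. We find the infimum of the powers that are valid for both equations, for all $1\le p<\infty$ and $s\ge0$, in the defocusing and in the focusing case. The upper bounds come from large-data comparisons between the Fourier transform and a conserved measure. The lower bounds come from long-time asymptotics, semiclassical solutions, and multisolitons.
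\end{abstract}

\maketitle

\section{Introduction}

We consider complex-valued solutions on the line of
\begin{equation}\tag{mKdV}\label{mkdv}
\partial_tu+\partial_x^3u=\pm6|u|^2\partial_xu
\end{equation}
and of
\begin{equation}\tag{NLS}\label{nls}
i\partial_tu+\partial_x^2u=\pm2|u|^2u .
\end{equation}
Upper signs always refer to the defocusing equations and lower signs to the focusing ones. Solutions will be measured in the modulation norms
$$
\|f\|_{\M}=\bigl\|\jb k^s\|\widehat f\|_{L^2(I_k)}\bigr\|_{\ell^p_k(\Z)},\qquad I_k=[k-\tfrac12,k+\tfrac12).
$$

Haque, Killip, Vi\c{s}an, and Zhang \cite[Theorem 1.1]{HKVZ} showed that Schwartz solutions of these equations obey
\begin{equation}\label{apb}
\sup_{t\in\R}\|u(t)\|_{\M}\lesssim\bigl(1+\|u_0\|_{\M}\bigr)^{c}\,\|u_0\|_{\M},\qquad u_0=u(0),
\end{equation}
when $1\le p<\infty$ and $0\le s<\frac32-\frac1p$. Their total power $1+c$ is $2s+\frac2p$ for $p\le2$ and $ps+\frac p2$ for $p\ge2$. Our purpose is to find the best power. The answer is
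\begin{align*}
\gamma_+(s,p)&=\max\Bigl\{s+\tfrac12+\tfrac1p,\ \ s+1,\ \ \frac{s+1}{s+\frac12+\frac1p}\Bigr\}&&\text{(defocusing)},\\
\gamma_-(s,p)&=\max\Bigl\{2s+\tfrac2p,\ \ s+1,\ \ \frac{s+\frac12}{s+\frac1p}\Bigr\}&&\text{(focusing)}.
\end{align*}

\begin{theorem}\label{T:upper}
Let $1\le p<\infty$ and $s\ge0$. If $1+c>\gamma_\pm(s,p)$, then \eqref{apb} holds for all Schwartz solutions of \eqref{mkdv} and of \eqref{nls}.
\end{theorem}

In the defocusing case this lowers the power in \cite{HKVZ} for every $(s,p)\ne(0,2)$. For instance, when $s=0$ the power drops from $2$ to $\frac32$ at $p=1$, and from $\frac p2$ to $\frac{2p}{p+2}<2$ for $p>2$. In the focusing case the power is lowered whenever $p>2$ and $s>0$, and it then stays bounded as $p\to\infty$. No further reduction is possible:

\begin{theorem}\label{T:lower}
Let $1\le p<\infty$ and $s\ge0$. If $1+c<\gamma_\pm(s,p)$, then \eqref{apb} fails for \eqref{nls}. It also fails for \eqref{mkdv} if $s=0$, or if the equation is defocusing and $p\le2$.
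\end{theorem}

In particular, the power in \cite{HKVZ} is optimal for focusing \eqref{nls} exactly when $p\le2$ or $s=0$. We leave two questions open. We do not prove \eqref{apb} at the endpoint $1+c=\gamma_\pm$. We also do not decide whether \eqref{mkdv} by itself admits a smaller power in the cases omitted from Theorem~\ref{T:lower}.

\subsection{Prior work}
Conserved quantities controlling Sobolev norms of fractional order were found by Killip--Vi\c{s}an--Zhang \cite{KVZ} and Koch--Tataru \cite{KT}. The latter paper gives \eqref{apb} for $p=2$ and all $s>0$ with $c=2s$. Oh--Wang \cite{OW20} combined \cite{KVZ} with Galilei boosts to treat $p\ge2$ and $s<1-\frac1p$, and Klaus \cite{Kla} treated $p<2$ and $s=0$. The paper \cite{HKVZ} enlarged the range of $s$ and propagated equicontinuity. It then deduced global well-posedness from the Sobolev theory of \cite{HKV}; see also \cite{OW21} for $s\ge\frac14$. By continuous dependence, Theorem~\ref{T:upper} extends to the solutions constructed in these papers.

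In these works the bound for large data is obtained by rescaling to small data. Bessonov--Denisov \cite{BD} used Szeg\H{o} theory to compare the transmission coefficient with the $H^{-1}$ norm. For defocusing \eqref{nls} they obtained $H^s$ bounds, $-1\le s\le0$, with explicit dependence on the mass. The recent paper \cite{Kla26} studies non-decaying data in $M^{0,\infty}_1$. We know of no earlier improvement of the powers in \cite{HKVZ}.

\subsection{Methods}
The transmission coefficient defines a conserved measure $\nu$ of total mass $\|u\|_2^2$. We pass from $u_0$ to $\nu$ and from $\nu$ to $u(t)$. For small data, $\nu$ and $|\widehat u|^2\,d\xi$ have equivalent modulation norms. Section~\ref{S:prelim} proves this for general weights by taking the differencing method of \cite{KVZ,Kla,HKVZ} to arbitrary order. This handles the highest frequencies.

Section~\ref{S:foc} treats large focusing solutions by means of Carleman's formula and a stopping-time argument. In Section~\ref{S:def} we show that in the defocusing case $\nu$ is the spectral measure of $u$ for a self-adjoint Jacobi operator. This operator arises from the classical device of linearizing a Riccati equation by taking powers of its solution. It plays the part of the Benjamin--Ono Lax operator in \cite{GK}.

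Section~\ref{S:lower} contains the examples. Multisolitons with aligned phases are familiar from the theory of rogue waves \cite{BB,BLM,BJM}. To bound their Fourier transforms we use variation norms of curves in $SU(2)$, following an idea of \cite{OSTTW}.

\subsection{Notation}
The Fourier transform is unitary, $\jb x=(1+x^2)^{1/2}$, and $\|\cdot\|_r$ is the $L^r$ norm. The operators $P_k$, $P_{\le N}$, $P_{>N}$ are the sharp Fourier projections to $I_k$, $\{|\xi|\le N\}$, $\{|\xi|>N\}$. A \emph{dyadic interval} is one of the form $[2^nj-\frac12,2^n(j+1)-\frac12)$ with $n\ge0$. An interval $I$ has center $\xi_I$ and concentric triple $3I$, whereas $\lambda I_k=\{\lambda\xi:\xi\in I_k\}$.

We fix an arbitrarily small $\eps>0$, on which constants may depend. Until Section~\ref{S:lower}, $A$ is a sufficiently large power of $2$ and $\|u_0\|_{\M}\le A$. We write $X\la Y$ for $X\lesssim A^{C\eps}Y$ with $C=C(s,p)$. Finally,
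$$
\beta=\min\{\tfrac12,s+\tfrac1p\},\qquad \sigma=s-(\tfrac12-\tfrac1p)_+ .
$$

\section{Preliminaries}\label{S:prelim}

\subsection{Modulation spaces}
For $|I|,\lambda,N\ge1$, H\"older's inequality gives
\begin{gather}
\|\widehat u_0\|_{L^2(I)}\lesssim A|I|^{\frac12-\beta+\eps},\qquad
\bigl\|\jb k^s\|\widehat u_0\|_{L^2(\lambda I_k)}\bigr\|_{\ell^p(k\ne0)}\lesssim A\lambda^{-\sigma},\label{H1}\\
\|u_0\|_2\lesssim A\quad\text{and}\quad\|P_{>N}u_0\|_2\lesssim AN^{-\sigma}\qquad\text{if $\sigma>0$ or $p\le2$},\label{H2}\\
\bigl\|\|\widehat u_0\|_{L^1(\lambda I_k)}\bigr\|_{\ell^p}\lesssim A\lambda^{1-s-\frac1p}\qquad\text{if }s+\tfrac1p<1,\label{H3}\\
\|f\|_{\M}\lesssim\lambda^{s+(\frac1p-\frac12)_+}\bigl\|\jb k^s\|\widehat f\|_{L^2(\lambda I_k)}\bigr\|_{\ell^p}.\label{H4}
\end{gather}
If $p>2$ and $s+\frac1p<1$, we also have
\begin{equation}\label{conv}
\Bigl\|\jb k^{2s}\sum_j\jb{j-k}^{\eps-2}c_j\Bigr\|_{\ell^{p/2}}\lesssim\|\jb k^{2s}c_k\|_{\ell^{p/2}}.
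\end{equation}
To see this, use Young's inequality where $|j|\ge|k|/2$ and H\"older's inequality elsewhere.

\subsection{Conservation laws and the transmission coefficient}
Let $u$ be Schwartz and let $z=k+i\eta$ with $\eta>0$. The Jost solution is defined by
\begin{equation}\label{ZS}
\psi_1'=\pm\bar u\psi_2,\qquad\psi_2'=iz\psi_2+u\psi_1,\qquad\psi(-\infty)=(1,0).
\end{equation}
We have $\psi(+\infty)=(a(z),0)$. The function $a$ is holomorphic, is conserved by both flows, and satisfies $\eta\log a(i\eta)\to\pm\|u\|_2^2$ as $\eta\to\infty$; see \cite{FT,KT}. The ratio $m=m_z=\psi_2/\psi_1$ solves
\begin{equation}\label{Ric}
m'=izm+u\mp\bar um^2 .
\end{equation}
Since $(|\psi_1|^2\mp|\psi_2|^2)'=\pm2\eta|\psi_2|^2$, we have $|m|<1$ in the defocusing case. For either sign,
\begin{equation}\label{E}
E(z):=\pm\log|a(z)|=\eta\int\rho\,dx,\qquad\rho=\rho_z:=\frac{|m|^2}{1\mp|m|^2}\ge0 .
\end{equation}
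The canonical factorization of the bounded function $a^{\mp1}$ therefore yields a conserved positive measure $\nu$ on $\{\Im\zeta\ge0\}$, of total mass $\|u\|_2^2$, with
\begin{equation}\label{nu}
E(z)=\int\mathcal G(z,\zeta)\,d\nu(\zeta),\qquad\mathcal G(z,\zeta)=\frac1{2\Im\zeta}\log\Bigl|\frac{z-\bar\zeta}{z-\zeta}\Bigr|\le\frac{\eta}{|z-\zeta|^2}.
\end{equation}
For real $\zeta$, the kernel is defined to equal the last expression. Off the real line, $\nu$ consists of masses $2\Im\zeta$ at the zeros of $a$; these occur only in the focusing case. For $I\subset\R$ we write $\nu(I)=\nu\{\Re\zeta\in I\}$.

If $|m_z|,|m_{z'}|<1$ everywhere, then $\pm\log a(z)=\int\bar um_z\,dx$, and \eqref{Ric} gives
\begin{equation}\label{polar}
\bar um_z+u\overline{m_{z'}}=-i(z-\overline{z'})\frac{m_z\overline{m_{z'}}}{1\mp m_z\overline{m_{z'}}}\mp\partial_x\log(1\mp m_z\overline{m_{z'}}).
\end{equation}

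In the defocusing case $a(z)$ equals the perturbation determinant $\det(1+T)$ of \cite{KVZ} for the potential $e^{-ikx}u$ and the parameter $\varkappa=\eta/2$. This is the Jost--Pais identity; see \cite{GLM}. By \cite[Lemmas 4.1 and 4.2]{KVZ},
$$
\|T\|_{\mathfrak I_1}\lesssim L(z):=\int\frac{\log(2+|\xi-k|/\eta)}{\eta+|\xi-k|}|\widehat u|^2\,d\xi,\qquad\Re\tr T=\int\frac{\eta|\widehat u|^2}{|\xi-z|^2}\,d\xi .
$$
Applying $\log|1+w|\le\min\{|w|,\Re w+\frac12|w|^2\}$ to the eigenvalues of $T$ gives, with no smallness assumption,
\begin{equation}\label{det}
E(z)\lesssim L(z)\qquad\text{and}\qquad E(z)\le\int\frac{\eta|\widehat u|^2}{|\xi-z|^2}\,d\xi+CL(z)^2 .
\end{equation}

\subsection{Small data}
We call $w:\Z\to(0,\infty)$ a \emph{weight of order $\kappa$} if $w(j)\le w(k)\le(\jb k/\jb j)^\kappa w(j)$ whenever $|j|\le|k|$.

\begin{proposition}\label{P:small}
There is $\eps_0=\eps_0(p,\kappa)>0$ such that if $\bigl\|\|\widehat u\|_{L^1(I_k)}\bigr\|_{\ell^p}\le\eps_0$, then
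$$
\bigl\|w(k)\nu(I_k)^{1/2}\bigr\|_{\ell^p}\simeq X:=\bigl\|w(k)\|P_ku\|_2\bigr\|_{\ell^p},
$$
uniformly over weights $w$ of order $\kappa$.
\end{proposition}

\begin{proof}
Fix an integer $\ell>\kappa+1$. Choose $0<\eta_0<\frac12$ so that $\Re(\zeta^2+1)^{-\ell-1}\simeq\jb{\Re\zeta}^{-2\ell-2}$ for $|\Im\zeta|\le\eta_0$. Iterating $m=(\partial-iz)^{-1}(u\mp\bar um^2)$ expands each power $m^n$ in a series. For each $d\ge n$ there are at most $C^d$ terms of degree $d$, and each contains $d$ resolvents.

For $r=1,2$ and small $\delta=\delta(p)>0$, set
$$
\theta_r(k;f)^2=\sum_j\jb{j-k}^{2\delta-1}\|\widehat f\|_{L^r(I_j)}^2 .
$$
Young's inequality gives $\|\theta_r(\cdot\,;f)\|_{\ell^{3p}}\lesssim\bigl\|\|\widehat f\|_{L^r(I_j)}\bigr\|_{\ell^p}$.

Let $h^\alpha=\jb j^{-\alpha}\ell^2$ with $\alpha=\frac12+\delta$. Then $h^\alpha*h^\alpha\subset h^\alpha$ and $h^\alpha*h^{\alpha-1}\subset h^{\alpha-1}$. Suppose $|\Re z-k|\le1$ and $\Im z\ge\eta_0$. After frequencies are shifted by $k$, each resolvent gains a factor $\jb j^{-1}$ on $I_j$. We use $L^1*L^r\subset L^r$ on unit intervals and induct on the degree. This shows that a term with inputs $f_1,\dots,f_d$, listed in any order, has Fourier transform of $L^r$ norm at most
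\begin{equation}\label{multi}
C^d\,\theta_r(k;f_1)\prod_{i\ge2}\theta_1(k;f_i).
\end{equation}
Thus the series converges, $|m_z|\le\frac12$, and $a(z)\ne0$ for $\Im z\ge\eta_0$.

We claim that each term $\mathcal T_z$ of degree $d\ge2$ satisfies
\begin{equation}\label{err}
\bigl\|w(k)\,\|\partial_z^\ell\mathcal T_z|_{z=k+i}\|_2\bigr\|_{\ell^p}\le C^d\eps_0^{d-1}X .
\end{equation}
Split each input at $|\xi|=|k|/(4d)$, regarding all frequencies as high if $|k|<10$. A high input absorbs $w(k)$ at a cost $O(d^\kappa)$. For $d\ge3$, terms with a high input are then bounded by \eqref{multi}, H\"older, and Cauchy's estimate. For $d=2$ the only term is $[(\partial-iz)^{-1}u]^2$. Here we may replace $\theta_r$ by $\sum_j\jb{j-k}^{-1}\|\widehat f\|_{L^r(I_j)}$, which is bounded in $\ell^{2p}$.

If all inputs are low, the term is holomorphic in $|z-k|\le|k|/2$, where every resolvent contributes $O(1/|k|)$. Its $L^2$ norm there is at most $C^d\eps_0^{d-1}X/w(0)$. Cauchy's estimate gains $|k|^{-\ell}$, and \eqref{err} follows.

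Let $\tilde\nu$ be obtained from $\nu$ by spreading the mass at each non-real $\zeta$ uniformly over $[\bar\zeta,\zeta]$. Then \eqref{nu} gives $\pm\log a(z)=\int\frac{d\tilde\nu(\zeta)}{i(\zeta-z)}$ for $\Im z>\eta_0$. Integrating \eqref{polar} in $x$, we get
$$
\sum_{n\ge1}(\pm1)^{n-1}\int m_z^n\,\overline{m_{z'}^n}\,dx=\int\frac{d\tilde\nu(\zeta)}{(\zeta-z)(\zeta-\overline{z'})}.
$$
Differentiate $\ell$ times in each of $z$ and $\overline{z'}$, and put $z=z'=k+i$. By the choice of $\eta_0$,
$$
\sum_{n\ge1}(\pm1)^{n-1}\|\partial_z^\ell m_z^n\|_2^2\simeq\int\jb{\Re\zeta-k}^{-2\ell-2}\,d\nu(\zeta).
$$
Now take square roots and weighted $\ell^p$ norms. As $\ell>\kappa+1$, the right side is comparable to $\|w(k)\nu(I_k)^{1/2}\|_{\ell^p}$. Likewise the linear term of $m_z$, which gives $\ell!\,\|\jb{\xi-k}^{-\ell-1}\widehat u\|_2$, contributes an amount comparable to $X$. By \eqref{err}, all other terms contribute $O(\eps_0X)$.
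\end{proof}

\subsection{The scaling symmetry}
Replacing $u(x)$ by $\lambda^{-1}u(x/\lambda)$ replaces $a(z)$ by $a(\lambda z)$. Hence
\begin{equation}\label{scaled}
\bigl\|w(k)\nu(\lambda I_k)^{1/2}\bigr\|_{\ell^p}\simeq\bigl\|w(k)\|\widehat u\|_{L^2(\lambda I_k)}\bigr\|_{\ell^p}\quad\text{if}\quad\bigl\|\|\widehat u\|_{L^1(\lambda I_k)}\bigr\|_{\ell^p}\le\eps_0\lambda .
\end{equation}
Suppose $\bigl\|\|\widehat u_0\|_{L^2(\lambda I_k)}\bigr\|_{\ell^p}\ll\lambda^{1/2}$. Then the case $w\equiv1$ and a continuity argument show that the hypothesis of \eqref{scaled} holds at all times. By \eqref{H1}, this applies with $\lambda=A^{1/(\beta-2\eps)}$.

Take $w=\jb k^s$ and use \eqref{H4}. For fixed $A$, this proves \eqref{apb} on bounded sets of data. Thus Theorem~\ref{T:upper} reduces to
\begin{equation}\label{goal}
\|u(t)\|_{\M}\la A^{\gamma_\pm(s,p)} .
\end{equation}
Keeping track of $A$ in the same argument gives
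\begin{equation}\label{crude}
\|u(t)\|_{\M}\la A^{(s+\max\{\frac12,\frac1p\})/\beta}.
\end{equation}

Next take $w(k)=\min\{\jb k^s,A^{-D}\jb k^{s+D/\eps}\}$ with $D=D(s,p)$ large, which makes the term $k=0$ negligible. If $1\le\lambda\le A^3$ and $u_0$ satisfies the hypothesis of \eqref{scaled}, then \eqref{H1} gives
\begin{equation}\label{nuhigh}
\bigl\|\jb k^s\nu(\lambda I_k)^{1/2}\bigr\|_{\ell^p(|k|\ge A^\eps)}\le\bigl\|w(k)\nu(\lambda I_k)^{1/2}\bigr\|_{\ell^p}\lesssim A\lambda^{-\sigma}.
\end{equation}
When $\beta=\frac12$, we take $\lambda=A^{1/(\beta-2\eps)}$ and apply \eqref{scaled} and \eqref{H4} at time $t$. This gives
\begin{equation}\label{high}
\|P_{>\Lambda}u(t)\|_{\M}\la A^{1+|1-\frac2p|}\qquad\text{for some }A^2\le\Lambda\la A^2 .
\end{equation}

\section{A priori bounds in the focusing case}\label{S:foc}

If $p\le2$ or $s\le\frac12-\frac1p$, then \eqref{crude} is \eqref{goal}. The main remaining case is
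\begin{equation}\label{mid}
p>2,\qquad\tfrac12-\tfrac1p<s<1-\tfrac2p ,
\end{equation}
in which $0<\sigma<\frac12$ and $\|u\|_2\lesssim A$. Since $m$ may have poles, we use $g=\psi_2\bar\psi_1/|\psi|^2$. By \eqref{ZS},
\begin{equation}\label{g}
g'=izg+2\eta\rho g+(1-2\rho)u,\qquad|g|^2=\rho-\rho^2 .
\end{equation}

\begin{lemma}\label{L:Carleman}
There is $c_0>0$ such that if $v\in H^1$ and $\|v\|_\infty\le c_0K$, then
$$
\nu\{|\zeta|>2K\}\lesssim\mathcal E:=\|u-v\|_2^2+K^{-2}\bigl(\|v'\|_2^2+\|v\|_4^4\bigr).
$$
\end{lemma}

\begin{proof}
Let $z=Ke^{i\vartheta}$, $r=-izg-v$, and $Y^2=\|r\|_2^2+K^2\|\rho\|_2^2$. By \eqref{g}, $r=u-v-g'+2\rho(\eta g-u)$. Therefore
\begin{align*}
K^2\int\rho&=\|v\|_2^2+2\Re\int r\bar v+Y^2\\
&=\|u\|_2^2-\|u-v\|_2^2+Y^2+2\Re\frac iz\int(v+r)\bar v'+4\Re\int\rho(\eta g-u)\bar v .
\end{align*}
As $|\eta g-u|\le2|v|+|r|+|u-v|$, the last term is $O(Y\mathcal E^{1/2}+c_0Y^2)$. The term with $r\bar v'$ is $O(Y\mathcal E^{1/2})$. Since $\int v\bar v'$ is imaginary, we obtain
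$$
K^2\int\rho\ge\|u\|_2^2+b\cos\vartheta-C\mathcal E
$$
with $b$ independent of $\vartheta$. Integrate this against $\frac2\pi\sin^2\vartheta\,d\vartheta$ over $(0,\pi)$. By \eqref{E}, the left side becomes
$$
\frac{2K}\pi\int_0^\pi E(Ke^{i\vartheta})\sin\vartheta\,d\vartheta=\int\min\{1,K^2|\zeta|^{-2}\}\,d\nu(\zeta).
$$
This identity is Carleman's formula; it follows by computing the first sine coefficient of $\mathcal G(Ke^{i\vartheta},\zeta)$. The lemma follows because $\nu$ has mass $\|u\|_2^2$.
\end{proof}

The next two lemmas concern the conserved quantity
$$
Z^p=\sum_{|I|=A}(A+|\xi_I|)^{sp}\nu(I)^{p/2},
$$
where the sum is over dyadic intervals.

\begin{lemma}\label{L:Z}
Under \eqref{mid}, we have $Z\la A^{1+s}+A^{(s+\frac12)/(s+\frac1p)}$.
\end{lemma}

\begin{proof}
Let $\lambda=CA^{1/(s+1/p)}$ with $C$ large. By \eqref{H3}, $u_0$ satisfies the hypothesis of \eqref{scaled}. Since $p>2$, merging intervals can only increase $\sum\nu(I)^{p/2}$. By \eqref{nuhigh}, the intervals with $|\xi_I|\gg A^\eps\lambda$ therefore contribute $O(A\lambda^{s-\sigma})=O(\lambda^{s+1/2})$ to $Z$. Those with $|\xi_I|\lesssim A$ contribute $O(A^{1+s})$.

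For $A\ll K\le\lambda$, define $N$ by $AN^{\frac12-\sigma}=c_1K$ with $c_1$ small, so that $1\le N\lesssim K$. Put $v=P_{\le N}u_0$. By \eqref{H2} and Bernstein's inequality,
$$
\|v\|_\infty\le c_0K,\qquad\|v'\|_2\lesssim AN^{1-\sigma},\qquad\|v\|_4\la A(1+N^{\frac14-\sigma}).
$$
Lemma~\ref{L:Carleman} now gives
$$
K^s\nu\{|\zeta|>2K\}^{1/2}\la K^s(AN^{-\sigma}+A^2K^{-1}).
$$
The right side is a sum of powers of $K$. Evaluating it at $K\simeq A$ and at $K=\lambda$, we see that it is $O(A^{1+s}+\lambda^{s+1/2})$. The range $\lambda\le K\lesssim A^\eps\lambda$ follows from the case $K=\lambda$. It remains to sum over the $O(\log A)$ dyadic values of $K$.
\end{proof}

\begin{lemma}\label{L:stop}
Under \eqref{mid}, we have $\|u(t)\|_{\M}\lesssim A^{1+s}+Z$.
\end{lemma}

\begin{proof}
Write $u=u(t)$ and $U_k=\|P_ku\|_2$. For dyadic $I$ let
$$
\nu^*(I)=\int\jb{(\Re\zeta-\xi_I)/|I|}^{-2}\,d\nu(\zeta).
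$$
By \eqref{nu} and the bound $\int_\R\mathcal G(k+i\eta,\zeta)\,dk\le\pi$, the average of $E$ over $I+i|I|$ is $O(\nu^*(I)/|I|)$. Hence $\int\rho_z\lesssim\nu^*(I)/|I|^2$ for some $z$ on this segment. By \eqref{g}, $u=f_I+2\rho u$ with $f_I=g'-izg-2\eta\rho g$, and
$$
\|\widehat{f_I}\|_{L^2(I)}^2\lesssim\nu^*(I),\qquad\|2\rho u\|_1\le\tau(I):=CA|I|^{-1}\nu^*(I)^{1/2}.
$$

If $U_k\ne0$, let $I=I(k)$ be the smallest dyadic interval containing $k$ with $|I|\ge A$ and $\tau(I)\le U_k/2$. Then $U_k\le2\|P_kf_I\|_2$. Moreover $U_k\lesssim\tau(I)$. If $|I|=A$, this follows from the previous inequality. Otherwise it follows from minimality, since $\tau$ takes comparable values on an interval and its parent. Thus
$$
\sum_{I(k)=I}U_k^p\lesssim\tau(I)^{p-2}\nu^*(I)\simeq(A/|I|)^{p-2}\nu^*(I)^{p/2}.
$$
For dyadic $R\ge A$, \eqref{conv} and H\"older give
$$
\sum_{|I|=R}(R+|\xi_I|)^{sp}\nu^*(I)^{\frac p2}\lesssim\sum_{|I|=R}(R+|\xi_I|)^{sp}\nu(I)^{\frac p2}\lesssim R^{sp}A^p+(R/A)^{\frac p2-1}Z^p .
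$$
The term $R^{sp}A^p$ accounts for the two intervals nearest the origin. Multiply by $(A/R)^{p-2}$ and sum in $R$, using $sp<p-2$.
\end{proof}

These two lemmas prove \eqref{goal} under \eqref{mid}. Finally, let $p>2$ and $s\ge1-\frac2p$. Put $s_0=1-\frac2p-\eps$, for which $\gamma_-(s_0,p)=2s_0+\frac2p+O(\eps)$. The case just proved and \eqref{high} give
$$
\|u(t)\|_{\M}\la\Lambda^{s-s_0}A^{2s_0+\frac2p}+A^{2-\frac2p}\la A^{2s+\frac2p}.
$$
This proves the focusing part of Theorem~\ref{T:upper}.

\section{A priori bounds in the defocusing case}\label{S:def}

\subsection{A Jacobi operator}
On sequences $F=(F_n)_{n\ge1}\in\ell^2(\mathbb N;L^2(\R))$ define
$$
(\J F)_n=\tfrac1{in}F_n'+iuF_{n-1}-i\bar uF_{n+1},\qquad F_0:=0 .
$$
This operator is self-adjoint, being a bounded symmetric perturbation of the operator $\J_0$ obtained for $u=0$. We identify $f\in L^2$ with $(f,0,0,\dots)$ and write $\Pi_S=1_S(\J)$.

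\begin{proposition}\label{P:J}
We have $\|\Pi_Su\|^2=\nu(S)$ for all Borel sets $S$. If $f$ is a bounded Borel function of compact support, $F$ lies in the domain of $\J$, and $k\in\R$, then
\begin{equation}\label{Linfty}
\|[f(\J)u]_n\|_\infty\le\|f\|_1,\qquad\|F_2\|_\infty^2\le4\|F\|\,\|(\J-k)F\| .
\end{equation}
\end{proposition}

\begin{proof}
By \eqref{Ric}, $(\J-z)^{-1}u=(im_z^n)_{n\ge1}$. Hence \eqref{E} gives $\eta\|(\J-z)^{-1}u\|^2=E(z)$. The spectral measure of $u$ thus has the same Poisson integral as $\nu$.

Each component of $(\J-z)^{-1}u$ is bounded by $1$. Reflecting $x$ shows that this is also true for $\Im z<0$. Stone's formula then gives the first bound in \eqref{Linfty} for continuous $f$. The general case follows by approximation in $L^1(\R)\cap L^2(\nu)$. For the second bound, integrate
\[
\partial_x\sum\tfrac1n|F_n|^2=-2\Im\sum\overline{F_n}\,[(\J-k)F]_n .\qedhere
\]
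\end{proof}

To compare the spectral projections of $\J$ with the Fourier projections, we use
$$
\Theta(k,R)=\int\frac{d\nu(\xi)}{R+|\xi-k|}\simeq\sum_{j\ge0}E(k+i2^jR).
$$
This quantity changes by a bounded factor if $R$ is doubled or $k$ is moved by $O(R)$.

\begin{proposition}\label{P:loc}
If $h=P_kh$, $\|h\|_2=1$, and $R\ge1$, then
$$
\|\Pi_{\{|\xi-k|\ge R\}}h\|\lesssim R^{-1}+\bigl(\Theta(k,R)/R\bigr)^{1/2}.
$$
\end{proposition}

\begin{proof}
Let $z_j=k+i2^jR$, $m=m_{z_0}$, $\Theta=\Theta(k,R)$, and $b=\Im(\bar um)$. By Cauchy--Schwarz,
$$
\sum_n\bigl\|m_{z_j}^n\overline{m_{z_{j+1}}^n}\bigr\|_1\le\int\frac{d\nu(\xi)}{|\xi-z_j|^2}=\frac{E(z_j)}{2^jR}.
$$
Take imaginary parts in \eqref{polar} with $(z,z')=(z_j,z_{j+1})$ and sum over $j$. The left side telescopes, and $m_{z_j}\to0$ in $L^2$. We obtain $b=b_0+b_1'$ with $\|b_0\|_1+R\|b_1\|_1\lesssim\Theta$. Consequently
$$
\omega(x)=R\int_0^\infty\exp\Bigl(-Ry-2i\int_{x-y}^xb\Bigr)\,dy
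$$
satisfies $|\omega|\le1$, $\omega'+2ib\omega=R(1-\omega)$, and $\|1-\omega\|_1\lesssim\Theta/R$.

Set $f=(1-|m|^2)\omega h$ and $F_n=nm^{n-1}f$. Using \eqref{Ric}, we compute
\begin{align*}
i[(\J-k)F]_n&=m^{n-1}\bigl\{f'-ikf+2\bar umf-(n-1)Rf\bigr\},\\
f'-ikf+2\bar umf&=(1-|m|^2)\omega(h'-ikh)+Rh\bigl[2|m|^2\omega+(1-|m|^2)(1-\omega)\bigr].
\end{align*}
We have $\|h\|_\infty+\|h'-ikh\|_2\lesssim1$ and $\sum_{n\ge2}n^2|m|^{2n-2}\lesssim|m|^2(1-|m|^2)^{-3}$. Hence
$$
\|F-h\|^2+R^{-2}\|(\J-k)F\|^2\lesssim R^{-2}+\int\bigl(\rho+|1-\omega|^2\bigr)\,dx\lesssim R^{-2}+\Theta/R ,
$$
which implies the claim.
\end{proof}

For widely separated frequencies we have a second comparison.

\begin{lemma}\label{L:dyadic}
Let $\|u\|_2\lesssim A$, $K\ge H>0$, and $\ell\in\mathbb N$. Then
\begin{equation}\label{dyb}
\|P_{>K}u\|_2\lesssim_\ell\nu\{|\xi|>H\}^{1/2}+A(H/K)^\ell .
\end{equation}
If moreover $H=A\sqrt N$ with $1\le N\le A^2$, and $v=P_{\le N}u$, then $\|\widehat v\|_1\lesssim H$ and
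\begin{equation}\label{dya}
\|\Pi_{\{|\xi|\ge K\}}v\|\lesssim_\ell K^{-1}\|\widehat v\|_1\|u-v\|_2+A(H/K)^\ell .
\end{equation}
\end{lemma}

\begin{proof}
Let $T_{n,j}=[\J^j\Pi_{[-H,H]}u]_n$, and assign degree $j+1$ to it and to its conjugate. By Proposition~\ref{P:J}, a product of such functions of total degree $d$ is $O(H^d)$ in $L^\infty$ and $O(AH^{d-1})$ in $L^2$. Also $u=T_{1,0}+r$ with $\|r\|_2^2\le\nu\{|\xi|>H\}$, and
$$
T_{n,j}'=n\bigl(iT_{n,j+1}+uT_{n-1,j}-\bar uT_{n+1,j}\bigr).
$$
Starting from $G_1=T_{1,0}$, we thus find polynomials $G_d$, homogeneous of degree $d$, with $\|G_d'-G_{d+1}\|_2\lesssim_dH^d\|r\|_2$. Iterating $\|P_{>K}G_d\|_2\le K^{-1}\|P_{>K}G_d'\|_2$ gives \eqref{dyb}.

For \eqref{dya}, let $\J_v$ be the operator with potential $v$, and put $F^j=\J_v^jv$. It has at most $j+1$ nonzero components, all with frequencies at most $(j+1)N$. Since $N+\|\widehat v\|_1\lesssim H$, these components are $O(AH^j)$ in $L^2$ and $O(\|\widehat v\|_1H^j)$ in $L^\infty$. Hence $\|\J F^j-F^{j+1}\|\lesssim_jH^j\|\widehat v\|_1\|u-v\|_2$, and we iterate as before.
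\end{proof}

We now prove \eqref{goal}, dividing the parameters into three ranges.

\subsection{High regularity}
Suppose that $p\ge2$ and $s\ge1-\frac2p$, or that $p\le2$ and $s\ge\frac1p-\frac12$. In both cases
$$
2\sigma\ge s+(\tfrac1p-\tfrac12)_+=\gamma_+-1\ge|1-\tfrac2p| .
$$
Thus \eqref{high} controls the frequencies above $\Lambda$. For $A^{1+\eps}\le K\le A^2$, apply \eqref{dya} and \eqref{H2} at time zero, with $N=A^{-2\eps}(K/A)^2$ and $\ell$ large. This gives
$$
\nu\{|\xi|\ge K\}^{1/2}\la A(A/K)^{2\sigma}.
$$
The same bound is trivial for smaller $K$, and it extends to $K\le\Lambda$ by monotonicity. By \eqref{dyb} with $H=A^{-\eps}K$, it holds for $\|P_{>K}u(t)\|_2$ as well. Summing over dyadic $K$,
$$
\|P_{\le\Lambda}u(t)\|_{\M}\la\sum_{A\le K\le\Lambda}K^{\gamma_+-1}A(A/K)^{2\sigma}\la A^{\gamma_+}.
$$

\subsection{Low regularity with $p>2$}
Suppose $0\le s<1-\frac2p$. Then $\gamma_+=(1+s)/(\frac12+\beta)$. Put $\beta'=\beta-2\eps$ and
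$$
\theta(k)^2=\int\jb{\xi-k}^{\eps-1}|\widehat u_0|^2\,d\xi,\qquad\Theta^*(k,R)=\sum_{j\ge0}\Theta(k,2^jR).
$$
By \eqref{det} and \eqref{H1}, for $R\ge1$ we have
\begin{equation}\label{Th}
\Theta^*(k,R)\lesssim R^{-\eps}\int(R+|\xi-k|)^{\eps-1}|\widehat u_0|^2\,d\xi\lesssim\min\{\theta(k)^2,A^2R^{-2\beta'}\}.
\end{equation}
Split $\theta^2=\theta_1^2+\theta_2^2$ according to whether $|\xi|\ge|k|/2$ or not. With $\frac1q=\frac1p-\eps$, Young's inequality and \eqref{H1} give
\begin{equation}\label{th12}
\|\jb k^s\theta_1\|_{\ell^q}\lesssim A,\qquad\theta_2(k)\lesssim A\jb k^{-\beta'}.
\end{equation}
We have $\min\{\theta_1,\theta_1^2\}\le\theta_1^{q/p}$ and $\beta'<s+\frac1p<2\beta'$. Hence
\begin{equation}\label{minth}
\bigl\|\jb k^s\min\{\theta,\theta^2\}\bigr\|_{\ell^p}\la A^{(s+\frac1p)/\beta}\le A^{1+s}.
\end{equation}
Let $V_k^2=\sum_j\jb{j-k}^{\eps-2}\nu(I_j)$. Since $\nu(I_j)\lesssim E(j+i)$, the bounds \eqref{det}, \eqref{minth}, and \eqref{conv} show that $\|\jb k^sV_k\|_{\ell^p}\la A^{1+s}$.

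Now write $u=u(t)$ and $U_k=\|P_ku\|_2$. Let $S\subset\{|\xi-k|\ge R\}$. Pair $\Pi_Su$ with the functions $h$ of Proposition~\ref{P:loc}, and split $S$ into dyadic shells. As $\nu\{|\xi-k|\le2R'\}\lesssim R'\Theta(k,R')$, we obtain
\begin{equation}\label{dual}
\|P_k[\Pi_Su]_1\|_2\lesssim\Theta^*(k,R)+\sum_{j\ge0}\frac{\nu\{|\xi-k|\le2^{j+1}R\}^{1/2}}{2^jR}.
\end{equation}
The last sum is $O(\min\{V_k,\Theta^*(k,R)^{1/2}\})$. When $R=1$, the right side of \eqref{dual} also bounds $U_k$ itself.

Fix a large constant $C_1$. If $U_k\le C_1$, then $U_k\lesssim V_k+\min\{1,\theta(k)^2\}$. These indices therefore contribute $\la A^{1+s}$ to the norm.

For dyadic $\tau\ge1$ let $S_\tau=\{k:C_1\tau<U_k\le2C_1\tau\}$. If $k\in S_\tau$, then $\Theta^*(k,1)>\tau$. Let $I\ni k$ be the smallest dyadic interval with $\Theta^*(k,|I|)\le\tau$. Then $\Theta^*(j,|I|)\simeq\tau$ for all $j\in I$. By \eqref{dual} and the choice of $C_1$, we have $U_j\le2\|P_j[\Pi_{3I}u]_1\|_2$ for $j\in S_\tau\cap I$. Thus
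$$
\tau^2\,\#(S_\tau\cap I)\lesssim\nu(3I)\lesssim\tau|I| .
$$
In particular $\tau\lesssim|I|$. Now \eqref{Th} shows that $\tau\lesssim N:=A^{2/(1+2\beta')}$ and that $\theta^2\gtrsim\tau$ on $I$. Summing over the maximal such $I$ and using \eqref{th12},
$$
\sum_{k\in S_\tau}\jb k^{sp}U_k^p\lesssim\tau^{p-1}\sum_{\theta(k)^2\gtrsim\tau}\jb k^{sp}\lesssim\tau^{p-1}\Bigl[A^q\tau^{-\frac q2}+(A^2/\tau)^{\frac{sp+1}{2\beta'}}\Bigr].
$$
This is a sum of powers of $\tau$. It is $\la A^{p(1+s)}$ at $\tau=1$. It is $\la N^{p(1+s)}$ at $\tau=N$, because $\beta'\le s+\frac1p$. Summing in $\tau$ gives \eqref{goal}.

\subsection{Low regularity with $p<2$}
Suppose $0\le s<\frac1p-\frac12$, so that $s_1:=s/(\frac2p-1)<\frac12$.

\smallskip\noindent\emph{Step 1: A partition of the frequency line.}
From now on, define $\Theta$ using $\mu=\nu+A^2\delta_0$ in place of $\nu$. Proposition~\ref{P:loc} remains valid, and $\mu(\R)\le2A^2$. Write $\Theta(I)=\Theta(\xi_I,|I|)$. Let $\W$ be the partition of $\R$ formed by the maximal dyadic intervals with $\Theta(I)\ge|I|$, together with the remaining unit intervals. Every $I\in\W$ satisfies
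$$
|I|\le2A,\qquad\Theta(I)\lesssim|I|,\qquad\mu(I)\lesssim|I|^2 .
$$
If $I\in\W$ meets $\{|\xi-k|\le2R\}$ and $|I|\le R$, then $|I|\gtrsim\Theta(I)\gtrsim\Theta(k,R)$. Hence
\begin{equation}\label{count}
\#\bigl\{I\in\W\text{ meeting }\{|\xi-k|\le2R\}\bigr\}\lesssim1+R/\max\{1,\Theta(k,R)\}.
\end{equation}

Let $I\in\W$ with $|I|\ge2$. The region $|\xi-\xi_I|\ge2A^2$ contributes at most $1$ to $\Theta(I)$. By pigeonholing, there is a dyadic $Q=Q(I)\supset I$ with
\begin{equation}\label{source}
|Q|\lesssim A^2,\qquad|I|\,|Q|\la\mu(3Q)\le2A^2 .
\end{equation}
Every $I'\in\W$ meeting $3Q$ has $|I'|\lesssim|Q|$. Indeed, if $|I'|>|Q|$, then $|I'|\le\Theta(I')\lesssim\Theta(I)\lesssim|I|$. Summing \eqref{source} over $Q$, for each choice of the two lengths, we also get
\begin{equation}\label{squares}
\sum_{I\in\W,\ |I|\ge2}|I|^2\la A^2 .
\end{equation}

\smallskip\noindent\emph{Step 2: From $u_0$ to $\nu$.}
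For dyadic $K\ge A$, let $\W_K$ consist of those $I\in\W$ with $K\le A+|\xi_I|<2K$. Put $B_K^p=\sum_{I\in\W_K}\nu(I)^{p/2}$. We claim that
\begin{equation}\label{BK}
\begin{gathered}
\sum_KB_K^p\la A^p,\qquad\sum_{K\ge A^2}K^{sp}B_K^p\la A^p,\\
B_K\la A(A/K)^{2s}\quad\text{for }K\le A^2 .
\end{gathered}
\end{equation}
Let $h$ be as in Proposition~\ref{P:loc}. By that proposition, \eqref{count}, and Cauchy--Schwarz, the shell $R\le|\xi-k|<2R$ contributes
$$
\lesssim R^{-1/2}+\min\{1,\Theta(k,R)^{1/2}\}\lesssim\min\{1,AR^{-1/2}\}
$$
to $\sum_{I\in\W}\|\Pi_Ih\|$. As $s_1<\frac12$, it follows that $\sum_I\jb{\xi_I/A^2}^{s_1}\|\Pi_Ih\|\la\jb{k/A^2}^{s_1}$. We interpolate this weighted $\ell^1$ bound with the identity $\sum_I\|\Pi_If\|^2=\|f\|_2^2$, keeping $\J$ fixed. The result is
\begin{equation}\label{interp}
\bigl\|\jb{\xi_I/A^2}^s\|\Pi_If\|\bigr\|_{\ell^p(\W)}\la\bigl\|\jb{k/A^2}^s\|P_kf\|_2\bigr\|_{\ell^p}.
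\end{equation}

We apply this at time zero. Taking $f=u_0$ gives the first claim, and also the third for $K\le A^{1+2\eps}$. For larger $K$, let $N=A^{-2\eps}\min\{K/A,A\}^2$. For $f=P_{>N}u_0$, the right side of \eqref{interp} is $O(AN^{-s})$. This is acceptable, since $N$ is independent of $K\ge A^2$.

For $v=P_{\le N}u_0$ we use \eqref{dya}, with $\|\widehat v\|_1\lesssim AN^{1-1/p}$. By \eqref{count} and $\Theta(0,K)\ge A^2/K$, we have $\#\W_K\lesssim\min\{K^2/A^2,K\}$. For large $\ell$ the last term of \eqref{dya} is negligible. By H\"older, $v$ thus contributes
$$
\lesssim(\#\W_K)^{\frac1p-\frac12}K^{-1}A^2N^{1-\frac1p-s}\lesssim AN^{-s}\min\{1,A^2/K\}^{\frac32-\frac1p}
$$
to $B_K$. As $s<\frac32-\frac1p$, this proves \eqref{BK}.

\smallskip\noindent\emph{Step 3: Frequency spread of spectral pieces.}
Now let $u=u(t)$. Discard the intervals of $\W$ with $\nu(I)=0$, and group the rest into disjoint sets $S$. Each unit interval is a set by itself. The other intervals are grouped according to the values of
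$$
K,\qquad W=|I|,\qquad Q=Q(I),\qquad\tau\in2^\Z\text{ with }\tfrac\tau2<\nu(I)^{1/2}\le\tau .
$$
For a group of $n$ intervals, put $L=|Q|$, $y_S=\sqrt n\,\tau$, and $X=\sqrt n\,W/\tau$. Then
$$
nW\le L,\qquad\tau\lesssim W\lesssim A,\qquad WL\la A^2,\qquad X\gtrsim1 .
$$
For a unit interval put $y_S=\nu(S)^{1/2}$ and $X=1$. Choose $\xi_S\in S$ and let $F=\Pi_Su$, so that $\|F\|\le y_S$. We claim that
\begin{equation}\label{spread}
\|(\partial-i\xi_S)F_1\|_2\la R_Sy_S,\qquad R_S:=\diam S+AX^{p/2}.
\end{equation}
Since $(\partial-i\xi_S)F_1=i[(\J-\xi_S)F]_1-\bar uF_2$, it suffices to show $\|uF_2\|_2\la AX^{p/2}y_S$. The second bound in \eqref{Linfty} gives $\|uF_2\|_2\lesssim A(\diam S)^{1/2}y_S$. This settles unit intervals, as well as groups with $X^p\ge A^2$.

For the other groups, let $\Omega$ be the union of the $J=\lceil X^p\rceil$ intervals of $\W$ with largest $\nu$-measure. By \eqref{squares} and \eqref{BK},
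$$
|\Omega|\la J+A\sqrt J\lesssim A\sqrt J,\qquad\nu(\Omega^c)^{1/2}\la AJ^{\frac12-\frac1p}.
$$
Write $u=[\Pi_\Omega u]_1+[\Pi_{\Omega^c}u]_1$. The first bound in \eqref{Linfty} gives $\|[\Pi_\Omega u]_1\|_\infty\le|\Omega|$ and $\|F_2\|_\infty\le nW=Xy_S$. Hence
$$
\|uF_2\|_2\la A\sqrt J\,y_S+AJ^{\frac12-\frac1p}Xy_S\lesssim AX^{p/2}y_S .
$$

\smallskip\noindent\emph{Step 4: From $\nu$ to $u(t)$.}
By \eqref{spread}, Cauchy--Schwarz, and $s_1<\frac12$,
$$
\|[\Pi_Su]_1\|_{M^{s_1,2}_1}\la y_SR_S^{1/2}(|\xi_S|+R_S)^{s_1}.
$$
By orthogonality, the map $(c_S)\mapsto\sum c_Sy_S^{-1}[\Pi_Su]_1$ is a contraction from $\ell^2$ to $L^2$. Interpolating and taking $c_S=y_S$, we obtain
\begin{equation}\label{cost}
\|u\|_{\M}^p\la\sum_Sy_S^pR_S^{1-\frac p2}(|\xi_S|+R_S)^{sp}.
\end{equation}
By \eqref{BK}, the unit intervals contribute $\lesssim A^{1-\frac p2}\sum K^{sp}B_K^p\la A^{1+\frac p2+sp}$.

For a group, we have $\diam S\lesssim\min\{L,K\}$. Since $A\le K$ and $sp<1-\frac p2$, its term in \eqref{cost} is
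$$
\lesssim K^{sp}y_S^p(L+AX^p)^{1-\frac p2}=K^{sp}(n\tau^p)^{\frac p2}\bigl(\tau^pL+A\tau^pX^p\bigr)^{1-\frac p2}.
$$
Here $\tau^pX^p=(nW^2)^{p/2}\le(WL)^{p/2}$ and $\tau^pL\lesssim W^{p-1}\cdot WL\la A(WL)^{p/2}$. The term is therefore
\begin{equation}\label{cost2}
\la A^{1-\frac p2}K^{sp}(n\tau^p)^{\frac p2}\bigl[(WL)^{\frac p2}\bigr]^{1-\frac p2}.
\end{equation}

Fix $K,W,L,\tau$ and sum over $Q$. Clearly $\sum n\tau^p\lesssim B_K^p$. By Step 1, each $I'\in\W$ meets boundedly many of the intervals $3Q$. So \eqref{source}, the subadditivity of $t^{p/2}$, and \eqref{BK} give $\sum(WL)^{p/2}\la\widetilde B_K^p$, where
$$
\widetilde B_K=A\quad\text{if }K\lesssim A^2,\qquad\widetilde B_K=B_{K/2}+B_K+B_{2K}\quad\text{if }K\gg A^2 .
$$
There are $O(\log^3A)$ triples $(W,L,\tau)$ with $\tau\ge A^{-10}$, and for these we apply H\"older to \eqref{cost2}. For smaller $\tau$ we use $(n\tau^p)^{p/2}\lesssim(A^2\tau^p)^{p/2}$, whose sum over $\tau$ is $O(A^{-4})$. In total, the groups contribute
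$$
\la A^{1-\frac p2}\sum_KK^{sp}\Bigl[B_K^{p^2/2}\widetilde B_K^{p-p^2/2}+A^{-4}\widetilde B_K^p\Bigr]\la A^{1+\frac p2+sp}.
$$
The last step uses \eqref{BK} and $K^{sp}(A/K)^{sp^2}\le A^{sp}$. This is \eqref{goal}, and the proof of Theorem~\ref{T:upper} is complete.

\section{Optimality of the exponents}\label{S:lower}

Assume that \eqref{apb} holds; increasing $c$ if necessary, we may suppose $c\ge-1$. We show that $1+c$ is at least the maximum defining $\gamma_\pm$. In this section $N\to\infty$ is an integer, and $\la$ allows factors $N^{C\eps}$. Any time may serve as the initial time in \eqref{apb}. Recall also that if $u$ solves \eqref{nls}, then so does $e^{ikx-ik^2t}u(t,x-2kt)$.

\subsection{Long-time asymptotics}
Consider either defocusing equation, with $p\le2$ and $u_0=Ne^{-x^2}$. Since $|m|<1$, we have $E\le\|u_0\|_1$. Thus $\nu$ has density $O(N)$, while its mass is comparable to $N^2$.

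Schwartz solutions of defocusing \eqref{nls}, and real Schwartz solutions of defocusing \eqref{mkdv}, satisfy $\|u(t)\|_\infty\to0$ as $t\to\infty$; see \cite{DZ93,DZ03}. Hence $\|\J-\J_0\|\to0$, and so $\|f(\J)-f(\J_0)\|\to0$ for $f\in C_c(\R)$. By Proposition~\ref{P:J}, it follows that $\|P_ku(t)\|_2^2\to\nu(I_k)$. Half of the mass of $\nu$ lies in $|\xi|\gtrsim N$. Therefore
$$
\liminf_{t\to\infty}\|u(t)\|_{\M}^p\gtrsim N^{\frac p2-1}\sum_k\jb k^{sp}\nu(I_k)\gtrsim N^{sp+\frac p2+1}.
$$
This gives $1+c\ge s+\frac12+\frac1p$, which equals $\gamma_+$ when $p\le2$.

\subsection{Semiclassical solutions}
The function $u(\tau/N,x)=Nb_Ne^{iN\varphi_N}$ solves \eqref{nls} if $(b_N,\varphi_N)$ solves Grenier's system
\begin{equation}\label{WKB}
\varphi_\tau+\varphi_x^2\pm2|b|^2=0,\qquad b_\tau+2\varphi_xb_x+\varphi_{xx}b=iN^{-1}b_{xx}.
\end{equation}
Let $(b,\varphi)$ denote the solution for $N=\infty$ with the same data $(b_0,\varphi_0)$. In the following two cases, the solutions exist on an interval $[0,T]$ independent of $N$, and
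$$
(b_N,\varphi_N)=(b,\varphi)+O(N^{-1})\quad\text{in }C([0,T];H^\ell)\text{ for every }\ell .
$$
The first case is the defocusing equation with $C_c^\infty$ data \cite{Gre}. The second allows either sign, with $\varphi_0=0$ and $b_0$ a polynomial times a Gaussian; compare \cite{Ger}. In that case $e^{i\tau\partial^2/N}$ is unitary on each of the algebras $e^{-r|\partial|}H^1$. The abstract Cauchy--Kovalevskaya theorem \cite{Nis} thus applies to $(b_N,\partial_x\varphi_N)$ uniformly in $N$. Applied to the linear equation for the difference, it gives the error bound.

\smallskip\noindent\emph{The bound $1+c\ge s+1$, for either sign.}
Fix $n\ge3$. In the second case above, choose a real $b_0$ with $b_0^2=1+x+O(x^{n+1})$. The functions $\varrho=|b|^2$ and $v=\varphi_x$ solve
$$
\varrho_\tau+2(\varrho v)_x=0,\qquad v_\tau+2vv_x\pm2\varrho_x=0 .
$$
So does the pair $(1+x\pm2\tau^2,\mp2\tau)$. The equations force the two solutions to have the same Taylor coefficients at the origin up to order $n$. Take $\tau=N^{-1/n}$. For $|x|\le\tau$ we then have
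$$
u(\tau/N,x)=Ne^{i\vartheta_N\mp2iN\tau x}(1+o(1))
$$
for some real $\vartheta_N$. Pair this with $f=\chi(x/\tau)e^{\mp2iN\tau x}$, where $0\le\chi\in C_c^\infty(-1,1)$ is nonzero. Since $\sum_k\jb k^{-s}\|P_kf\|_2\lesssim(N\tau)^{-s}$, we get $\|u(\tau/N)\|_{\M}\gtrsim(N\tau)^{1+s}$. The data have norm $O(N)$, and $n$ is arbitrary.

\smallskip\noindent\emph{The bound $1+c\ge(s+1)/(s+\frac12+\frac1p)$, in the defocusing case.}
Choose a real $b_0\in C_c^\infty(-1,1)$ with $b_0^2=1-x^2$ on $[-\frac12,\frac12]$. Choose $\varphi_0\in C_c^\infty$ vanishing on $[-\frac14,\frac14]$, with $\varphi_0''>0$ on the rest of $[-3,3]$. Then
$$
\varphi_{xx}=\varphi_0''-\tau\bigl((\varphi_0')^2+2b_0^2\bigr)''+O(\tau^2),
$$
and the coefficient of $\tau$ equals $4$ on $[-\frac14,\frac14]$. Fix $\tau>0$ so small that $\varphi_{xx}(\tau)>0$ on $[-3,3]$ and $b(\tau)$ is supported in $[-2,2]$.

By van der Corput's lemma, the Fourier transform of $Nbe^{iN\varphi_N}$ is $O(N^{1/2})$. The rest of $u(\tau/N)$ is $O(1)$ in $L^2$. As $\|u(\tau/N)\|_{H^\ell}\lesssim_\ell N^{1+\ell}$, frequencies above $N^{1+\eps}$ are negligible. Therefore
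$$
\|e^{iNx}u(\tau/N)\|_{\M}\la N^{s+\frac12+\frac1p},\qquad\text{while}\qquad\|e^{iNx}u(0)\|_{\M}\gtrsim N^{s+1}.
$$
The second bound follows by pairing with $e^{iNx}\chi(4x)$. Applying \eqref{apb} to the boosted solution completes the proof for defocusing \eqref{nls}.

\subsection{Multisolitons}
We recall the following facts about focusing \eqref{nls} from \cite{FT,ZS}. Let $e^{izx}\tilde\psi$ solve the system in \eqref{ZS} with $\tilde\psi(+\infty)=(0,1)$. Given distinct $\eta_j>0$ and nonzero $c_j$, $1\le j\le N$, there is a unique reflectionless Schwartz potential with
$$
a(z)=\prod_j\frac{z-i\eta_j}{z+i\eta_j},\qquad\psi(0;i\eta_j)=c_j\tilde\psi(0;i\eta_j).
$$
It depends continuously on these parameters, and the flow is $c_j\mapsto c_je^{i\eta_j^2t}$. By \cite{SY}, $N\sech x$ is such a potential, with $\eta_j=2j-1$. Since it is real and even, its constants satisfy $c_j\in\{1,-1\}$.

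Let $u^*$ be the potential with $\eta_j=2j-1$ and all $c_j=1$. Perturb the $\eta_j$ so that their squares are rationally independent. Kronecker's theorem then provides solutions that pass arbitrarily close to both $N\sech x$ and $u^*$. Consequently, every a priori bound applies to this pair of functions in either order, and also to their boosts. In particular, \eqref{crude} gives $\|u^*\|_{H^\ell}\lesssim_\ell N^{2\ell+2}$, so the frequencies of $u^*$ above $N^{2+\eps}$ are negligible.

\begin{lemma}\label{L:star}
We have $u^*(0)=N^2$ and $\sup_k\|P_ku^*\|_2\la1$.
\end{lemma}

\begin{proof}
Let $\Psi(z)$ be the matrix with columns $\psi(0;z)$ and $\tilde\psi(0;z)$. It has determinant $a$, is unitary for real $z$, and tends to the identity at infinity. At each zero of $a$ it annihilates $(1,-1)$. Let $P$ be the orthogonal projection onto this vector. Then $\Psi(1-P+a^{-1}P)$ is holomorphic, has determinant one, and is unitary on $\R$. By reflection and Liouville's theorem, it is the identity. Thus
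$$
\psi(0)=\tfrac12(1+a,1-a),\qquad\tilde\psi(0)=\tfrac12(1-a,1+a).
$$
It follows that $u^*(0)=\lim_{\eta\to\infty}\eta\,m_{i\eta}(0)=\sum\eta_j=N^2$. The computation behind \eqref{E} also gives
\begin{equation}\label{half}
\eta\int_{-\infty}^0\rho_z\,dx=\tfrac12\log\frac2{1+|a(z)|^2}\lesssim\min\{1,N^2/\eta\}.
\end{equation}

Fix $k$, let $q=e^{-ikx}u^*$, and define the unitary matrix $G$ by
$$
G'=\mathcal QG,\qquad G(0)=1,\qquad\mathcal Q=\begin{pmatrix}0&-\bar q\\q&0\end{pmatrix}.
$$
The projection $\Gamma=G^*\operatorname{diag}(1,0)G$ satisfies
\begin{equation}\label{roll}
G'=G[\Gamma,\Gamma'],\qquad\mathcal Q=G[\Gamma,\Gamma']G^* .
\end{equation}
For $z=k+i\eta$, the vector $\phi=G^*(\psi_1,e^{-ikx}\psi_2)$ obeys $\phi'=-\eta(1-\Gamma)\phi$ and $|(1-\Gamma)\phi|^2=\rho_z|\phi|^2$. The orthogonal projection $\Gamma_\eta$ onto $\phi$ therefore satisfies
$$
|\Gamma-\Gamma_\eta|+\eta^{-1}|\Gamma_\eta'|\lesssim\sqrt{\rho_z}.
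$$
By \eqref{half} and real interpolation, on the half-line $x<0$ we have $\|\Gamma_1'\|_{L^2}\lesssim1$ and $\|\Gamma-\Gamma_1\|_{H^{1/2+\eps}}\lesssim N^{2\eps}$. On a unit interval, the $H^{1/2+\eps}$ norm controls the $r$-variation for some $r<2$; see \cite{FV}. The $r$-variations $V_j$ of $\Gamma$ on $[-j-1,-j]$ thus satisfy $\sum_{j\ge0}V_j^2\la1$.

For $r<2$, Young's inequality \cite{You} bounds the $r$-variation of $\int f\,dh$ by $C(\|f\|_\infty+\operatorname{Var}_rf)\operatorname{Var}_rh$. Apply this to \eqref{roll} on an interval where $V=\operatorname{Var}_r\Gamma$ is small. We obtain first $\operatorname{Var}_rG\lesssim V$ and then $|\int q|\lesssim V$. A general interval splits into $O(1+V^r)$ intervals of this kind. Hence $|\int_Jq|\lesssim V_j+V_j^2$ for every interval $J\subset[-j-1,-j]$.

The same argument applies on $x>0$, because $(\tilde\psi_2(-x),\tilde\psi_1(-x))$ is the Jost solution for the potential $\overline{u^*(-x)}$. We conclude that $\|P_ku^*\|_2\lesssim\|q*1_{[0,1]}\|_2\la1$.
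\end{proof}

Since $\|u^*\|_2\simeq N$ and $u^*(0)=N^2$, the integral of $|\widehat{u^*}|$ over $N^2\lesssim|\xi|\le N^{2+\eps}$ is $\gtrsim N^2$. By H\"older, $N^{2s+2/p}\la\|u^*\|_{\M}$. Comparison with $N\sech x$ gives $1+c\ge2s+\frac2p$.

In the other direction, Lemma~\ref{L:star} shows that
$$
\|e^{iN^2x}u^*\|_{\M}\la N^{2s+\frac2p},\qquad\text{while}\qquad\|e^{iN^2x}N\sech x\|_{\M}\simeq N^{2s+1}.
$$
Hence $1+c\ge(s+\frac12)/(s+\frac1p)$. This completes the proof for focusing \eqref{nls}.

\subsection{Transfer to mKdV when $s=0$}
Let $v$ be a Schwartz solution of \eqref{nls}. For $k\in\mathbb N$, let $u$ solve \eqref{mkdv} with data $e^{ikx}v(0)$. As in \cite{OW20,HKVZ}, put $u^k(t,x)=e^{-ikx+2ik^3t}u(t,x-3k^2t)$. Then $v_k(t)=u^k(-\frac t{3k})$ solves
$$
\partial_tv_k=iv_k''\mp2i|v_k|^2v_k+\tfrac1{3k}\bigl(v_k'''\mp6|v_k|^2v_k'\bigr),\qquad v_k(0)=v(0).
$$
The function $a$ of $v_k(t)$ equals that of $v(0)$. The argument for \eqref{crude} therefore bounds $v_k$ in $H^3$, uniformly in $k$ and $t$. By Gronwall's inequality in $L^2$ and interpolation, $v_k(t)\to v(t)$ in $H^1\subset M^{0,2}_p$ for each $t$. The $M^{0,2}_p$ norm is invariant under translations and integer modulations. So when $s=0$, the bound \eqref{apb} for \eqref{mkdv} implies the same bound for \eqref{nls}. This finishes the proof of Theorem~\ref{T:lower}.

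\end{document}
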